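\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\def\es{\emptyset}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\sfE{\mathsf{E}}
\def\sfH{\mathsf{H}}
\def\WSF{\mathsf{WSF}}
\def\Ret{\mathsf{Ret}}
\def\LE{\mathrm{LE}}
\def\Fut{\mathrm{Fut}}
\def\desc{\mathrm{desc}}
\def\Cp{\mathrm{Cap}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{open}{Open Question}

\begin{document}

\title{Burning with summable delays and the rate of convergence of sandpile measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
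We construct a burning map from the oriented wired spanning forest to recurrent sandpiles that is measure preserving on every transient graph. In particular, the infinite volume sandpile measure exists on all such graphs, with no assumption on ends. On one-ended forests the map is continuous and injective. On $\Z^d$ we use it to determine how far the sandpile measure of a finite set containing the ball of radius $N$ can be from its limit. For local events the worst error has order $N^{-1}$ if $d=2$, order $N^{-2}/\log N$ if $d=4$, and order $N^{2-d}$ if $d\ge5$. If $d=3$ its order is between $N^{-2}$ and $N^{-2}\log N$.
\end{abstract}

{\bf Key words:} abelian sandpile, burning algorithm, wired spanning forest, loop-erased random walk, capacity, rate of convergence.

\section{Introduction}

The abelian sandpile \cite{BTW,Dhar} is a basic example of self-organized criticality; see \cite{Jsurvey} for a survey. This paper asks when its stationary measure has an infinite volume limit, and how quickly that limit is approached.

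Consider a finite connected multigraph $G$ without loops, with a sink vertex $s$. A \emph{stable sandpile} gives each vertex $v\ne s$ a height $0\le\eta(v)<\deg(v)$. Adding particles at random and toppling defines a Markov chain, whose stationary law $\nu_G$ is uniform on the set $\cR_G$ of \emph{recurrent} sandpiles. We need two facts about this set \cite{Dhar,MD92}. First, $|\cR_G|$ equals the number $\tau(G)$ of spanning trees. Second, a stable $\eta$ is recurrent if and only if
\begin{equation}\label{e:ample}
\text{every finite $F\neq\es$ not containing $s$ has a vertex $v$ with $\eta(v)\ge\deg_F(v)$,}
\end{equation}
where $\deg_F(v)$ counts the edges from $v$ into $F$. Majumdar and Dhar \cite{MD92} turned this criterion into the \emph{burning bijection} between recurrent sandpiles and spanning trees.

Now let $G=(V,\sfE)$ be infinite, connected and locally finite, and let $\cR$ be the set of stable configurations on $V$ satisfying \eqref{e:ample}. For finite $\Lambda\subset V$, let $G_\Lambda$ be the graph in which $V\setminus\Lambda$ is collapsed to a sink. Write $\nu_\Lambda=\nu_{G_\Lambda}$, and let $\P_\Lambda$ be the law of the uniform spanning tree of $G_\Lambda$, oriented towards the sink. As $\Lambda\uparrow V$, the unoriented trees converge to the wired spanning forest $\WSF$. Athreya and J\'arai \cite{AJ} proved that $\nu_\Lambda$ has a limit $\nu$ on $\Z^d$. J\'arai and Werning \cite{JW} proved this on all graphs such that
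\begin{equation}\label{e:one-end}
\text{$\WSF$-almost surely, every component has one end.}
\end{equation}
Under the same hypothesis, Gamlin and J\'arai \cite[Theorem 1]{GJ} realized $\nu$ as the image of $\WSF$ under a continuous injective map, an \emph{anchored burning bijection}.

Our first result shows that on transient graphs neither the limit nor the measure preserving map requires \eqref{e:one-end}. Let $\cF$ be the set of \emph{oriented forests}: choices of one outgoing edge (an \emph{arrow}) at each vertex that form no oriented cycle. Let $\cT\subset\cF$ consist of the forests with one-ended components, each oriented towards its end. If $G$ is transient, then $\P_\Lambda$ converges weakly to a law $\P$ on $\cF$, generated by Wilson's method rooted at infinity \cite[Theorem 5.1 and its proof]{BLPS}. If \eqref{e:one-end} holds, $\P$ denotes $\WSF$ regarded as a measure on $\cT$.

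\begin{theorem}\label{thm:map}
There is a Borel map $\psi:\cF\to\cR$ with the following properties.\\
(i) If $G$ is transient, or satisfies \eqref{e:one-end}, then along every exhaustion $\nu_\Lambda$ converges weakly to the image $\nu$ of $\P$ under $\psi$.\\
(ii) The restriction of $\psi$ to $\cT$ is continuous and injective.
\end{theorem}

Some hypothesis is needed in (i), since on ladder graphs $\nu_\Lambda$ has several limit points \cite{JL}. We make no claim of injectivity outside $\cT$.

We turn to $\Z^d$, $d\ge2$. Let $B_r=\{x\in\Z^d:|x|<r\}$ and $Q_k=[-k,k]^d\cap\Z^d$. For $\Lambda\supset B_N$ and a local event $E$, Gamlin and J\'arai \cite[Theorem 2]{GJ} proved that $|\nu_\Lambda(E)-\nu(E)|=O(N^{-\alpha})$. Their exponent $\alpha$ is $1/16-\eps$, $1/9$, $2/9$ for $d=2,3,4$, and $(d-2)/(2d)$ for $d\ge5$. Their coupling needs all descendants of a ball to lie inside $\Lambda$. Sharper estimates on descendants have since been found \cite{BHJ,H,HS,LLS}, but they also show the limits of that approach. For example, when $d\ge5$ the descendants of the origin leave $B_N$ with probability of order $N^{-2}$ \cite{H}. Precise asymptotics are available for special events and domains, such as height zero in planar regions \cite{EJ} and single heights in the half-plane \cite{JPR}.

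We determine the optimal exponent in every dimension. Put
\[
\rho_d(N)=\begin{cases}
N^{-1}&\text{if $d=2$;}\\
N^{-2}\log N&\text{if $d=3$;}\\
N^{-2}/\log N&\text{if $d=4$;}\\
N^{2-d}&\text{if $d\ge5$.}
\end{cases}
\]

\begin{theorem}\label{thm:upper}
Let $d\ge2$, $k\ge1$, $N\ge2$, and let $\Lambda\supset B_N$ be finite. Every event $E$ determined by the heights in $Q_k$ satisfies
\[
|\nu_\Lambda(E)-\nu(E)|\le C_d\,k^{3d}\rho_d(N).
\]
If either $\Lambda$ or $E$ is invariant under $x\mapsto-x$, then $\rho_2(N)$ can be replaced by $N^{-2}\log N$, and $\rho_3(N)$ by $N^{-2}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $d\ge2$. For all large $N$ there are a finite $\Lambda\supset B_N$ and an event $E$ determined by the heights in $Q_2$ such that
\[
|\nu_\Lambda(E)-\nu(E)|\ge c_d\begin{cases}\rho_d(N)&\text{if $d\ne3$;}\\ N^{-2}&\text{if $d=3$.}\end{cases}
\]
For $d\ge4$ one can take $\Lambda=B_N$ and an event concerning only the height at the origin.
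\end{theorem}

The error has two sources. The arrows near the origin feel the direction in which the sink lies, and this contributes $N^{1-d}$. Also, the boundary cuts off paths of the forest that travel to distance $N$ and come back. The first effect dominates for $d=2$ and the second for $d\ge4$. In the plane, the improved bound $N^{-2}\log N$ matches the order found in \cite{JPR}, but Theorem \ref{thm:lower} shows that it does not extend to all local events. For $d=3$ the two effects have the same order, and here our bounds differ by a logarithm.

\begin{open}
Does Theorem \ref{thm:upper} hold with $N^{-2}$ in place of $\rho_3(N)$ for all $\Lambda$ and $E$?
\end{open}

We have not optimized the power of $k$, which is larger than in \cite{GJ}. The questions of \cite{GJ} about translation equivariant maps are not addressed here.

Section \ref{sec:burn} constructs $\psi$ and proves Theorem \ref{thm:map}. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Positive constants $c,C$ depend only on $d$ and may vary between occurrences.

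\section{Burning with summable delays}\label{sec:burn}

Holding a set of vertices back from the fire is an idea from \cite{MD91,Pr,JW,GJ}, and burning according to priorities appears in \cite{CL}. We implement both by making each vertex wait before it burns. The waiting times are summable, so the fire can start from infinity at time zero.

Let $G$ be either a finite graph with a sink or an infinite graph. Enumerate its non-sink vertices as $v_1,v_2,\dots$, and put $w(v_i)=3^{-i}$. For an oriented spanning tree or forest $t$, let $\Fut(x)$ be the set of non-sink vertices on the oriented path from $x$, including $x$. We call $x$ a \emph{descendant} of $y$, and write $x\in\desc(y)$, if $y\in\Fut(x)$. The \emph{burning time} of $x$ is
\[
\theta(x)=\sum_{y\in\Fut(x)}w(y),\qquad \theta(s)=0.
\]
Since $\sum_{j>i}3^{-j}<3^{-i}$, the order of $\theta(x)$ and $\theta(x')$ is decided by the first $v_i$ that belongs to exactly one of $\Fut(x)$ and $\Fut(x')$. In particular, distinct vertices have distinct burning times.

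Rank the edges leaving $v$ as $1,\dots,\deg(v)$ by increasing burning time of their heads, breaking ties by a fixed ordering. If the arrow at $v$ has rank $m(v)$, set
\[
\psi(t)(v)=\deg(v)-m(v).
\]
On $G_\Lambda$ we use the delays and orderings inherited from $G$.

\begin{lemma}\label{lem:bij}
The configuration $\psi(t)$ satisfies \eqref{e:ample}. On a finite graph, $\psi$ is a bijection from spanning trees to $\cR_G$. On an infinite graph, $\psi$ is injective on $\cT$.
\end{lemma}

\begin{proof}
Given $F$, let $v$ minimize $\theta$ on $F$. The first $m(v)$ edges at $v$ have heads with burning time at most $\theta(v)-w(v)$, so these heads are outside $F$. Hence $\deg_F(v)\le\psi(t)(v)$.

Suppose $\psi(t)=\psi(t')$, with burning times $\theta,\theta'$. On $\cT$ every vertex has finitely many descendants, so $\theta$ and $\theta'$ tend to $0$ at infinity. Thus, in both the finite and the infinite case, if $\theta-\theta'$ is somewhere positive then it attains its maximum on a finite set of non-sink vertices. Choose $v$ in this set with $\theta'(v)$ least. At least $m(v)$ edges at $v$ have a head $x$ with $\theta'(x)\le\theta'(v)-w(v)$. At most $m(v)-1$ have a head with $\theta(x)<\theta(v)-w(v)$. So some neighbour $x$ satisfies $(\theta-\theta')(x)\ge(\theta-\theta')(v)$ and $\theta'(x)<\theta'(v)$, a contradiction.

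By symmetry $\theta=\theta'$. The rankings therefore agree, and $t=t'$. In the finite case surjectivity follows from $|\cR_G|=\tau(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:map}]
(ii) At $t\in\cT$ each indicator $\mathbf 1\{y\in\Fut(x)\}$ is continuous, because the finite set $\desc(y)$ is determined by the arrows on it and on its neighbours. Hence $\theta(x)$ is continuous at $t$. Burning times are distinct, so $\psi$ is continuous at $t$ too. Injectivity is Lemma \ref{lem:bij}.

(i) We claim that $\P_\Lambda\to\P$ weakly, and that for all $x,y\in V$,
\begin{equation}\label{e:tight}
\lim_{A\uparrow V}\ \limsup_{\Lambda\uparrow V}\ \P_\Lambda(\text{the path from $x$ leaves $A$ and later visits $y$})=0 .
\end{equation}
In the transient case, \eqref{e:tight} holds because the path is the loop-erasure of a random walk \cite{W96}, and the walk has the corresponding property. Under \eqref{e:one-end}, note that for finite $W$ the event $\{\desc(y)=W\}$, together with the arrow at $y$ on this event, is determined by the unoriented edges touching $W$. These events have total $\WSF$-probability $1$, which gives both claims.

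It follows that the arrows and the indicators $\mathbf 1\{y\in\Fut(x)\}$ converge jointly in law. So do the burning times, which are uniformly convergent sums of these indicators. The limiting times are distinct, so the ranks $m(v)$ also converge jointly in law. By Lemma \ref{lem:bij}, the image of $\P_\Lambda$ under $\psi$ is $\nu_\Lambda$.
\end{proof}

The next lemma expresses local sandpile probabilities through connection probabilities of the forest. For one site this goes back to Priezzhev \cite{Pr}. General local statistics on planar lattices were treated by Wilson \cite{W14}. Given a finite set $D$ of non-sink vertices, let $\overline D$ be the union of $D$ and its neighbours. Define the \emph{pattern} $\sigma=(\sigma(x))_{x\in\overline D}$ by $\sigma(x)=\Fut(x)\cap D$.

\begin{lemma}\label{lem:pattern}
For every event $E$ determined by the heights in $D$, there is a $[0,1]$-valued function $f_E$ of the pattern such that
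\[
\nu_\Lambda(E)=\E_\Lambda f_E(\sigma)\quad\text{for all finite }\Lambda\supset\overline D .
\]
In the setting of Theorem \ref{thm:map}(i), also $\nu(E)=\E f_E(\sigma)$. Moreover, on any finite graph with a sink,
\begin{equation}\label{e:mean}
2\,\E\,\eta(v)=\deg(v)-1+\E\, j(v),
\end{equation}
where $j(v)$ is the number of edges from $v$ to its descendants in the uniform spanning tree.
\end{lemma}

\begin{proof}
Use an enumeration that lists $D$ first, and condition on $\sigma$ and on the arrows outside $D$. The path from $x$ first meets $D\cup\{s\}$ at a vertex $y(x)$ determined by the conditioning, and $\sigma(x)=\sigma(y(x))$.

Call an edge at $v\in D$ \emph{allowed} if its head $x$ has $\sigma(x)=\sigma(v)\setminus\{v\}$. The arrow at $v$ must be allowed. Conversely, by induction on $|\sigma(v)|$, any choice of allowed arrows on $D$ gives a tree with pattern $\sigma$. So the arrows on $D$ are conditionally independent and uniform among the allowed edges.

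Heads with different values of $\sigma$ are ranked according to those values alone. Heads with the same value have the same $y(x)$, so their ranking depends only on the arrows outside $D$. Hence the ranks $m(v)$, $v\in D$, are conditionally independent and uniform on intervals determined by $\sigma$. This defines $f_E$. The formula for $\nu$ follows because $\sigma$ converges in law.

If $D=\{v\}$, the interval is $\{1,\dots,\deg(v)-j(v)\}$, which gives \eqref{e:mean}.
\end{proof}

\section{Rate of convergence in $\Z^d$: upper bounds}\label{sec:upper}

From now on $G=\Z^d$, $d\ge2$, with origin $o$. For $r\ge2$ put
\[
\kappa(r)=\begin{cases}1&\text{if $d=2$;}\\ r&\text{if $d=3$;}\\ r^2/\log r&\text{if $d=4$;}\\ r^2&\text{if $d\ge5$,}\end{cases}
\qquad\qquad q(r)=r^{-d}\kappa(r).
\]
Theorem \ref{thm:upper} will follow from Lemma \ref{lem:pattern} and two propositions. The first compares $\P_\Lambda$ with $\P$ up to a small \emph{relative} error.

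\begin{proposition}\label{prop:compare}
There is $C_0=C_0(d)$ with the following property. Let $r\ge1$, $N\ge C_0r$ and $\Lambda\supset B_N$. Every acyclic choice $a$ of arrows on $B_r$ has $\P(a)>0$, and
\begin{align}
|\P_\Lambda(a)-\P(a)|&\le C(r/N)^{d-1}\,\P(a),\label{e:comp1}\\
|\P_\Lambda(a)+\P_{-\Lambda}(a)-2\P(a)|&\le C(r/N)^{d}\,\P(a).\label{e:comp2}
\end{align}
\end{proposition}

The second controls the dependence of the pattern on distant arrows. Let $D=Q_k$, and let $\Ret_r$ be the event that the path from some $x\in\overline D$ leaves $B_r$ and later visits $D$.

\begin{proposition}\label{prop:return}
If $r\ge2$ and $\Lambda\supset B_r$, then $\P_\Lambda(\Ret_r)\le Ck^{3d}q(r)$. The same bound holds for $\P$.
\end{proposition}

We first fix notation; see \cite[Chapters 4--6]{LL} for the standard random walk estimates used below. Let $S$ be simple random walk, with law $\P^x$ when started at $x$. Let $\partial A$ be the outer vertex boundary of $A$, and $\Delta f(x)=\sum_{y\sim x}(f(x)-f(y))$. The inverse of the Dirichlet Laplacian $\Delta_\Lambda$ is $g_\Lambda$. Let $g(x,y)=g(x-y)$ be the Green function for $d\ge3$, and minus the potential kernel for $d=2$, normalized so that $\Delta g=\delta_o$. Then
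\begin{equation}\label{e:green}
g(x)=\begin{cases}c_d|x|^{2-d}+O(|x|^{-d})&\text{if $d\ge3$;}\\ -\frac1{2\pi}\log|x|+\mathrm{const}+O(|x|^{-2})&\text{if $d=2$.}\end{cases}
\end{equation}
For $y\in K\subset\Lambda$ put
\[
e^\Lambda_K(y)=2d\,\P^y(S\text{ leaves $\Lambda$ before returning to }K),\qquad \Cp_\Lambda(K)=\sum_{y\in K}e_K^\Lambda(y).
\]
The walk from $x$ hits $K$ before leaving $\Lambda$ with probability $\sum_yg_\Lambda(x,y)e^\Lambda_K(y)$. For $d\ge3$ we omit $\Lambda$ when referring to the limit $\Lambda\uparrow\Z^d$. We also write
\begin{align*}
e^{(r)}_K(y)&=2d\,\P^y(S\text{ leaves $y+B_r$ before returning to }K),\\
H_K(x,y)&=\P^x(\text{the first visit of $S$ to $K$ is at }y).
\end{align*}
By reversibility, $H_K(x,y)$ is the expected number of visits to $x$ by the walk from $y$ before its return to $K$. In the proofs we may assume that $r$ exceeds a constant depending on $d$.

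\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $K=B_r$, and let $a(x)$ be the head of the arrow at $x\in K$. Put $\nabla h(x)=h(x)-h(a(x))$. By the directed matrix-tree theorem, the number of trees containing these arrows is the determinant of $\Delta_\Lambda$ with each row $x\in K$ replaced by $\delta_x-\delta_{a(x)}$. Multiplying this matrix by $g_\Lambda$ gives
\[
\P_\Lambda(a)=\det M_\Lambda,\qquad M_\Lambda(x,y)=g_\Lambda(x,y)-g_\Lambda(a(x),y),\quad x,y\in K.
\]
Define $M$ in the same way from $g$. The main point is to bound $M^{-1}$ uniformly in $a$.

\medbreak
\emph{Step 1. Testing against harmonic functions.} Let $u$ be supported on $K$, let $v=gu$, and let $\phi$ be harmonic on $B_{4r}$. Take a cutoff $\chi$, smooth on scale $r$, that equals $1$ on $B_r$ and $0$ outside $B_{2r}$. The gradient estimate for harmonic functions gives $|\Delta(\chi\phi)|\le Cr^{-2}\max_{B_{4r}}|\phi|$. Since $\langle\phi,u\rangle=\langle\chi\phi,\Delta v\rangle=\langle\Delta(\chi\phi),v-v(o)\rangle$, we get
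\begin{equation}\label{e:test}
|\langle\phi,u\rangle|\le Cr^{d-2}\,\max_{B_{4r}}|\phi|\ \osc_{B_{4r}}v ,
\end{equation}
where $\osc$ denotes maximum minus minimum.

\medbreak
\emph{Step 2. Inverting $M$.} Let $R=\lambda r$, where $\lambda\ge16$ is a large constant. For $z,z'\in\partial B_R$, apply \eqref{e:test} to $\phi=g(z,\cdot)-g(z',\cdot)$. By \eqref{e:green}, $|\phi|\le CrR^{1-d}$ on $B_{4r}$. So we can fix $\lambda$ such that
\[
\osc_{\partial B_R}v\le C\lambda^{1-d}\osc_{B_{4r}}v\le\tfrac12\osc_{B_{4r}}v .
\]
Now suppose that $Mu=\nabla h$, where $h$ is harmonic on $B_R$. Then $h-v$ is harmonic on $B_R\setminus K$ and constant along the arrows. Following arrows always leads out of $K$, so the extrema of $h-v$ on $\overline{B_R}$ are attained on $\partial B_R$. Therefore
\[
\osc_{B_{4r}}v\le2\osc_{\overline{B_R}}h+\osc_{\partial B_R}v,\qquad\text{and so}\qquad\osc_{B_{4r}}v\le4\osc_{\overline{B_R}}h .
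\]
Taking $h=0$ shows that $Mu=0$ forces $u=\Delta v=0$ on $K$. Thus $M$ is invertible, and \eqref{e:test} yields
\begin{equation}\label{e:bilinear}
|\langle\phi,M^{-1}\nabla h\rangle|\le Cr^{d-2}\,\max_{B_{4r}}|\phi|\ \osc_{\overline{B_R}}h .
\end{equation}

\medbreak
\emph{Step 3. Expanding the determinant.} For $z\in\partial\Lambda$ let $g_z=g(\cdot,z)$, and let $p_z(y)$ be the probability that the walk from $y$ exits $\Lambda$ at $z$. Then $g_\Lambda(x,y)=g(x,y)-\sum_zg_z(x)p_z(y)$. The identity $\det(I-XY)=\det(I-YX)$ gives
\[
\frac{\det M_\Lambda}{\det M}=\det(I-L),\qquad L(z,z')=\langle p_z,M^{-1}\nabla g_{z'}\rangle,\quad z,z'\in\partial\Lambda .
\]
Let $C_0\ge4\lambda$. By \eqref{e:green}, $\osc_{\overline{B_R}}g_z\le CrN^{1-d}$. By the Harnack and gradient estimates, $|p_z-p_z(o)|\le C(r/N)p_z(o)$ on $B_{4r}$. Hence \eqref{e:bilinear} gives
\[
|L(z,z')|\le\eps\, p_z(o),\qquad\text{with }\eps=C(r/N)^{d-1}.
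\]
As $\sum_zp_z(o)=1$, we have $|\tr L^n|\le\eps^n$ for all $n\ge1$. For $C_0$ large,
\[
\det(I-L)=\exp\Big(-\sum_{n\ge1}\frac{\tr L^n}{n}\Big)=1-\tr L+O(\eps^2).
\]
Letting $N\to\infty$ shows that $\P(a)=\det M\ne0$, and \eqref{e:comp1} follows.

For \eqref{e:comp2}, put $h_\Lambda=\sum_zp_z(o)g_z$. Applying \eqref{e:bilinear} with $\phi=p_z-p_z(o)$ gives
\[
\tr L=\langle1,M^{-1}\nabla h_\Lambda\rangle+O((r/N)^d).
\]
The function $h_\Lambda+h_{-\Lambda}$ equals $h_\Lambda(x)+h_\Lambda(-x)$. By \eqref{e:green}, its oscillation on $\overline{B_R}$ is $O(r^2N^{-d})$. So by \eqref{e:bilinear} the traces for $\Lambda$ and $-\Lambda$ add up to $O((r/N)^d)$. Finally, $\eps^2\le C(r/N)^d$.
\end{proof}

We prove Proposition \ref{prop:return} by counting cycles erased from a random walk. The relation between sandpile heights and erased cycles is known from \cite{LevP,KW}, and the sizes of erased cycles were studied in the physics literature \cite{AD}. We use the following facts about the capacity of the range:
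\begin{equation}\label{e:cap}
c\,\kappa(n)\le\E\,\Cp(S[0,n^2])\le C\kappa(n),\qquad d\ge4,\ n\ge2 .
\end{equation}
See \cite{JO} for $d\ge5$ and \cite{ASS} for $d=4$.

\begin{lemma}\label{lem:cap}
Let $d\ge3$ and $Y_r=\Cp(S[0,\infty)\cap B_r)$. Then $\E^xY_r^2\le C\kappa(r)^2$ for all $x$. If $d\ge4$, also $\E\,\Cp(S[0,n^2])^2\le C\kappa(n)^2$.
\end{lemma}

\begin{proof}
For $d=3$ use $\Cp(B_r)\le Cr$. For $d\ge4$, cover the times spent in $B_r$ by blocks of length $\lceil r\rceil^2$, each starting at the first visit to $B_r$ after the previous block. The number of blocks has a uniformly geometric tail. Subadditivity of capacity and \eqref{e:cap} give $\mu:=\sup_x\E^xY_r\le C\kappa(r)$. Restart the walk when the accumulated capacity first reaches $2\mu$. By subadditivity and Markov's inequality, $\P^x(Y_r\ge2\mu m)\le2^{-m}$ for integers $m\ge1$. The same restarting argument applies to $\Cp(S[0,n^2])$.
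\end{proof}

A \emph{cycle} $\cC$ is an oriented, unrooted, simple closed lattice path; length two is allowed. For $y\in\cC$, let $A(\cC,y)$ be the event that every vertex of $\cC$ other than $y$ points to its successor in $\cC$. For $K=\{x_1,\dots,x_n\}\subset\Lambda$ put
\[
F_\Lambda(K)=\frac{\det\Delta_{\Lambda\setminus K}}{\det\Delta_\Lambda}=\prod_{i=1}^ng_{\Lambda\setminus\{x_1,\dots,x_{i-1}\}}(x_i,x_i).
\]
This increases with $\Lambda$, and has a finite limit $F(K)$ when $d\ge3$.

A tree in $A(\cC,y)$ is specified by a forest rooted at $\cC\cup\{s\}$ and an edge from $y$ into the component of $s$. Wilson's algorithm therefore gives
\begin{equation}\label{e:A}
\P_\Lambda(A(\cC,y))=F_\Lambda(\cC)\,e^\Lambda_\cC(y).
\end{equation}
The sum of \eqref{e:A} over $y$ is $\pi_\Lambda(\cC):=F_\Lambda(\cC)\Cp_\Lambda(\cC)$. It is the probability that the unoriented tree contains $\cC$ minus a fixed edge, since this path can be oriented towards any one of its vertices. By Rayleigh monotonicity \cite[Section 10.1]{LP}, $\pi_\Lambda(\cC)$ increases to a translation invariant limit $\pi(\cC)$.

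Next consider chronological loop-erasure of the walk from $x$, killed on leaving $\Lambda$. We have
\begin{equation}\label{e:erase}
\E^x[\text{number of times $\cC$ is erased with base point }y]=F_\Lambda(\cC)\,H^\Lambda_\cC(x,y),
\end{equation}
where $H^\Lambda$ is $H$ for the killed walk. Indeed, by the standard formula for loop-erased walk \cite[Section 9.5]{LL}, the expected number of times at which the loop-erasure equals a given self-avoiding path $\gamma$ is $2dF_\Lambda(\gamma)$. So the left side of \eqref{e:erase} is
\[
\sum_\beta F_\Lambda(\beta\cup\cC)=F_\Lambda(\cC)\sum_\beta F_{\Lambda\setminus\cC}(\beta\setminus\{y\}),
\]
summed over self-avoiding $\beta$ from $x$ to $y$ that meet $\cC$ only at $y$. The last summand is the probability that the killed walk, stopped on hitting $\cC$, has loop-erasure $\beta$. For $d\ge3$ the same proof applies with $\Lambda=\Z^d$.

Let $\cN_r$ be the number of cycles erased from the walk started at $o$ that have base point in $B_r$ and are not contained in $B_{3r}$. Let $X_1,\dots,X_J$ be the successive segments of this walk that run from a visit to $B_r$ to the next exit from $B_{2r}$.

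\begin{lemma}\label{lem:N}
We have $\cN_r\le J$. If $d\ge3$, then $\E\,\cN_r\le Cr^{2-d}\kappa(r)$.
\end{lemma}

\begin{proof}
The number of segments of a path is the largest number of visits to $B_r$ that are separated by visits to $B_{2r}^c$. Deleting a loop does not increase this number. It strictly decreases it if the loop is based in $B_r$ and leaves $B_{2r}$. Apply this to $\LE(S[0,n])$ followed by the rest of the walk, as $n$ increases, to get $\cN_r\le J$.

Let $d\ge3$, so that $J$ has a uniformly geometric tail. Let $I_j$ be the event that $X_j$ exists and meets an earlier segment inside $B_r$. If no $I_j$ occurs then $\cN_r=0$, so $\cN_r\le J\sum_{j\ge2}\mathbf 1_{I_j}$. Given the walk up to the end of $X_{j-1}$, the probability of $I_j$ is at most $Cr^{2-d}$ times the capacity of the part of $B_r$ visited so far. Given the walk up to the end of $X_j$, the mean of $J$ is at most $j+C$. Hence
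\[
\E\,\cN_r\le Cr^{2-d}\sum_{j\ge2}j\,\E[Y_r;\,J\ge j-1]\le Cr^{2-d}\,\E[J^2Y_r].
\]
Conclude by the Cauchy--Schwarz inequality and Lemma \ref{lem:cap}.
\end{proof}

\begin{lemma}\label{lem:cycle}
If $\Lambda\supset B_{4r}$, then
\[
\sum_{\cC\ni o,\ \cC\not\subset B_{4r}}\P_\Lambda(A(\cC,o))\le Cq(r).
\]
The same bound holds for $\P$.
\end{lemma}

\begin{proof}
By Fatou's lemma it is enough to treat $\P_\Lambda$. Let $m(\cC)=F(\cC)$ if $d\ge3$, and $m(\cC)=\pi(\cC)$ if $d=2$. We first show that the cycles in the sum satisfy
\begin{equation}\label{e:dom}
\P_\Lambda(A(\cC,o))\le C\,m(\cC)\,e^{(r)}_\cC(o).
\end{equation}
For $d\ge3$ this is immediate from \eqref{e:A}.

For $d=2$, let $U(x)$ be the probability that the walk from $x$ leaves $\Lambda$ before hitting $\cC$. Then $e^\Lambda_\cC(o)\le e^{(r)}_\cC(o)\max_{\partial B_r}U$, so it suffices to prove $U\le C\,\Cp_\Lambda(\cC)$ on $\partial B_r$. Let $B=B_{4r}$. The function $h=U+g_Be^\Lambda_\cC$ is harmonic on $B$, satisfies $h\ge U\ge0$, and equals $g_Be^\Lambda_\cC$ on $\cC\cap B$. For each integer $0\le i<r$ choose $x_i\in\cC$ with $i\le|x_i|<i+1$. Since $g_B(x,y)\le C\log\big(Cr/(1+|x-y|)\big)$ on $B$, the average over $i$ of $g_B(x_i,y)$ is bounded uniformly in $y$. Thus $h(x_i)\le C\,\Cp_\Lambda(\cC)$ for some $i$. Harnack's inequality extends this bound to $\partial B_r$, proving \eqref{e:dom}.

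Let $T$ be the first positive time at which the walk from $o$ is in $\cC\cup B_r^c$. The martingale $|S_n|^2-n$ gives $\E T\ge r^2e^{(r)}_\cC(o)/(2d)$. On the other hand, $\E T\le\sum_{x\in B_r}H_\cC(x,o)$. Translating the term indexed by $x$ by $-x$, we obtain
\begin{equation}\label{e:transport}
\sum_{\cC\ni o,\ \cC\not\subset B_{4r}}m(\cC)\,e^{(r)}_\cC(o)\le\frac{2d}{r^2}\sum_{y\in B_r}\ \sum_{\cC\ni y,\ \cC\not\subset B_{3r}}m(\cC)\,H_\cC(o,y).
\end{equation}
For $d\ge3$ the double sum is $\E\,\cN_r$ by \eqref{e:erase}, and Lemma \ref{lem:N} finishes the proof.

For $d=2$, every fixed $\cC$ has $\Cp_{B_L}(\cC)\sim2\pi/\log L$ as $L\to\infty$. By Fatou's lemma, \eqref{e:erase} and Lemma \ref{lem:N}, the double sum is at most $C\liminf_L\E J_L/\log L$, where $J_L$ is $J$ for the walk killed on leaving $B_L$. After each segment the walk leaves $B_L$ before returning to $B_r$ with probability at least $c/\log L$. So the double sum is at most $C$.
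\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:return}]
The event $\Ret_r$ is an increasing union of cylinder events, so it is enough to treat $\P_\Lambda$. We may assume that $r$ exceeds a large constant times $k$, since otherwise the bound is trivial.

Call $b\notin B_r$ a \emph{gate} if the path from $b$ visits $D$ and, after its first step, stays in $B_r$ until its last visit to $D$. A path contains at most one gate. It contains one if it leaves $B_r$ and later visits $D$.

Fix $x\in\overline D$ and $b$. Condition on the path from $b$, with vertex set $K$, and suppose that $b$ is a gate. By Wilson's algorithm, the conditional probability $h(z)$ that $b\in\Fut(z)$ is harmonic on $\Lambda\setminus K$. If $x\in K$ then $h(x)=0$. Otherwise let $y$ be a point of $K$ nearest to $x$. Then $\ell:=|y-x|\le Ck$, and $W=x+B_\ell$ is a subset of $\Lambda\setminus K$. The point $y$ has a neighbour $z$ with $|z-x|\le\ell-c$, and \eqref{e:green} gives $g_W(z,x)\ge c\ell^{1-d}$. As $g_W(x,x)\le C\ell$, we get
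\[
h(z)\ge h(x)\,\frac{g_W(z,x)}{g_W(x,x)}\ge ck^{-d}h(x).
\]
Taking expectations and summing over $b$, the probability that $\Fut(x)$ contains a gate is at most
\[
Ck^d\sum_{|y-x|\le Ck}\ \sum_{z\sim y}\ \sum_b\P_\Lambda\big(b\text{ is a gate},\ b\in\Fut(z),\ y\in\Fut(b)\big).
\]
For fixed $y$ and $z$, the events in the inner sum are disjoint. On each of them, the path from $z$ to $y$ and the edge $(y,z)$ form a cycle $\cC\not\subset y+B_{r/2}$ for which $A(\cC,y)$ occurs. By Lemma \ref{lem:cycle}, applied at $y$, the inner sum is at most $Cq(r)$. Summing over $z$, $y$ and $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $r_0=Ck$ be such that $\overline D\subset B_{r_0}$, and put $r_i=2^ir_0$. Let $n$ be the largest index with $C_0r_n\le N$. If there is none, the theorem is trivial.

Let $\sigma_i(x)$ be the set of vertices of $D$ that the path from $x$ visits before leaving $B_{r_i}$. Extend $f_E$ by zero to arrays that are not patterns, and put $f_i=f_E(\sigma_i)$. Then $f_i$ is determined by the arrows on $B_{r_i}$. Outside $\Ret_{r_i}$ we have $f_i=f_{i+1}=f_E(\sigma)$. Write
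\[
f_E(\sigma)=f_0+\sum_{i<n}(f_{i+1}-f_i)+(f_E(\sigma)-f_n).
\]
Apply Proposition \ref{prop:return} to the last term, under both $\P_\Lambda$ and $\P$. Apply \eqref{e:comp1} and Proposition \ref{prop:return} to the other terms. By Lemma \ref{lem:pattern},
\[
|\nu_\Lambda(E)-\nu(E)|\le Ck^{3d}\sum_{i\le n}q(r_i)\Big(\frac{r_i}N\Big)^{d-1}=Ck^{3d}N^{1-d}\sum_{i\le n}\frac{\kappa(r_i)}{r_i}.
\]
The last sum is $O(1)$ for $d=2$, $O(\log N)$ for $d=3$, and $O(\kappa(N)/N)$ for $d\ge4$. This proves the first statement.

Using \eqref{e:comp2} in place of \eqref{e:comp1} gives
\[
|\nu_\Lambda(E)+\nu_{-\Lambda}(E)-2\nu(E)|\le Ck^{3d}N^{-d}\sum_{i\le n}\kappa(r_i).
\]
This sum is $O(\log N)$ for $d=2$ and $O(N)$ for $d=3$. Under either symmetry assumption, $\nu_{-\Lambda}(E)=\nu_\Lambda(E)$.
\end{proof}

\section{Rate of convergence in $\Z^d$: lower bounds}\label{sec:lower}

Theorem \ref{thm:lower} follows from the next two propositions. We use the first for $d=2,3$, and the second for $d\ge4$, where $q(N)=\rho_d(N)$.

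\begin{proposition}\label{prop:dipole}
Let $d\ge2$. Let $\Lambda$ be the set of lattice points in $(-2N,N)\times(-N,N)^{d-1}$, and let $\Lambda'$ be its reflection in the hyperplane $\{x_1=0\}$. For large $N$, some event $E$ determined by the heights in $Q_2$ satisfies
\[
|\nu_\Lambda(E)-\nu_{\Lambda'}(E)|\ge cN^{1-d}.
\]
\end{proposition}

\begin{proposition}\label{prop:mean}
Let $d\ge4$. For large $N$, the mean of $\eta(o)$ under $\nu$ exceeds its mean under $\nu_{B_N}$ by at least $cq(N)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:dipole}]
We build a local configuration that detects the direction from which the fire arrives.

\medbreak
\emph{Step 1. Deleting vertices.} We use an observation of Majumdar and Dhar \cite{MD91}, which follows from \eqref{e:ample}. Suppose that deleting a non-sink vertex $v$ leaves a finite graph connected. Then the recurrent sandpiles with $\eta(v)=0$ are in bijection with the recurrent sandpiles of the smaller graph. The bijection lowers each height by the number of edges to $v$.

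Let $\mathrm e_1,\mathrm e_2$ be the first two unit vectors, and put
\[
W=\{t\mathrm e_1:t=-2,\dots,2\}\cup\{\mathrm e_2,\ \mathrm e_1+\mathrm e_2\},\qquad I=Q_2\setminus W.
\]
Delete the vertices of $I$ one at a time, in order of decreasing graph distance from $I^c$, so that the graph stays connected. Let $\xi(v)$ be the number of neighbours of $v$ deleted before $v$. Then the recurrent sandpiles with $\eta|_I=\xi$ correspond to the recurrent sandpiles on $G_\Lambda-I$. In this graph $o$ has degree $3$. Define
\[
\phi(\eta)=\mathbf 1\{\eta|_I=\xi\}\,\big(\eta(o)-(2d-3)\big),
\]
which takes values in $\{0,1,2\}$ on recurrent sandpiles. By \eqref{e:mean},
\begin{equation}\label{e:phi}
\tau(G_\Lambda)\,\nu_\Lambda(\phi)=\sum_t\big(1+\tfrac12j(o)\big),
\end{equation}
where the sum is over the spanning trees of $G_\Lambda-I$.

\medbreak
\emph{Step 2. Counting trees.} Let $\sfH=G_\Lambda-Q_2$, $a=3\mathrm e_1$ and $b=-3\mathrm e_1$. The set $W$ is attached to $\sfH$ by one edge at $a$ and one at $b$, and its only cycle is the square on $o,\mathrm e_1,\mathrm e_1+\mathrm e_2,\mathrm e_2$.

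The trees that restrict to a spanning tree of $\sfH$ contribute $\alpha\,\tau(\sfH)$ to \eqref{e:phi}, with $\alpha$ independent of $\Lambda$. Every other tree restricts to a two-component forest of $\sfH$ separating $a$ from $b$. Let $Z_a$ be the number of such forests in which $a$ is joined to the sink, and define $Z_b$ likewise. Each such forest has four extensions, one for each omitted edge of the square.

If $b$ is joined to the sink, then $j(o)=2$ in all four extensions. If $a$ is joined to the sink, then $-\mathrm e_1$ is always a descendant of $o$, $\mathrm e_1$ never is, and $\mathrm e_2$ is one in exactly two extensions. So \eqref{e:phi} equals $\alpha\,\tau(\sfH)+7Z_a+8Z_b$.

Passing to $\Lambda'$ exchanges $Z_a$ and $Z_b$. By Wilson's algorithm, $Z_a=\tau(\sfH)\big(g_\sfH(b,b)-g_\sfH(a,b)\big)$, and similarly for $Z_b$. Here $g_\sfH$ is the inverse of the Dirichlet Laplacian of $\sfH$. Therefore
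\begin{equation}\label{e:diff}
\nu_{\Lambda'}(\phi)-\nu_\Lambda(\phi)=\frac{\tau(\sfH)}{\tau(G_\Lambda)}\big(g_\sfH(b,b)-g_\sfH(a,a)\big).
\end{equation}
To bound the ratio, fix arrows on $Q_3$ that all increase the $\ell^\infty$ norm. Trees containing these arrows restrict injectively to spanning trees of $\sfH$. By Proposition \ref{prop:compare}, $\tau(\sfH)/\tau(G_\Lambda)\ge c$.

\medbreak
\emph{Step 3. Reflection.} Let $u=g_\sfH(\cdot,a)+g_\sfH(\cdot,b)$, so that the last factor in \eqref{e:diff} is $u(b)-u(a)$. Let $\mu$ be the maximum of $u$ on the inner boundary of $Q_{\lfloor N/2\rfloor}$. The total current into the sink is $2$, so the maximum principle gives
\[
2\le\mu\,\Cp_\Lambda(Q_{\lfloor N/2\rfloor})\le C\mu N^{d-2}.
\]
By Harnack's inequality, $u\ge cN^{2-d}$ on $\Sigma=\{x:x_1=-N,\ |x_i|\le N/2\text{ for }i\ge2\}$.

Write $x'$ for the reflection of $x$. The function $u(x)-u(x')$ is harmonic for $\sfH$ on $\{x\in(-N,N)^d\setminus Q_2:x_1<0\}$. It equals $u$ on the face $\{x_1=-N\}$ and vanishes on the other faces. The walk on $\sfH$ from $b$ steps to $-4\mathrm e_1$ with probability at least $1/(2d)$. From there, by the gambler's ruin estimate, it leaves the box $(-N,-3)\times(-N,N)^{d-1}$ through $\Sigma$ with probability at least $c/N$. Hence $u(b)-u(a)\ge cN^{1-d}$. By \eqref{e:diff}, one of the events $\{\phi=1\}$ and $\{\phi=2\}$ has the required property.
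\end{proof}

For Proposition \ref{prop:mean} we need the converse of Lemma \ref{lem:cycle}. We use a theorem of Hutchcroft and Sousi \cite[Theorem 3.1]{HS}, based on the method of Lyons, Peres and Schramm \cite{LPS}: for $d\ge3$ and all $n$,
\begin{equation}\label{e:HS}
\E\,\Cp(\LE(S[0,n]))\ge c\,\E\,\Cp(S[0,n]).
\end{equation}

\begin{lemma}\label{lem:many}
If $d\ge4$ and $N$ is large, then
\[
\sum_{\cC\ni o,\ \cC\not\subset B_N}\P(A(\cC,o))\ge cq(N).
\]
\end{lemma}

\begin{proof}
Let $R$ be a large integer, $n=R^2$, $\gamma=\LE(S[0,n])$ and $z=S(n)$. For small $\delta>0$ put
\[
\Gamma=\gamma\setminus(z+B_{3\delta R}),\qquad \Gamma'=\gamma\cap\big(z+(B_{2\delta R}\setminus B_{\delta R})\big).
\]
By \eqref{e:cap} and \eqref{e:HS}, $\E\,\Cp(\gamma)\ge c\kappa(R)$. By time reversal and Lemma \ref{lem:cap}, $\E\,\Cp(\gamma\setminus\Gamma)\le C\kappa(3\delta R)$. By Lemma \ref{lem:cap} and the Cauchy--Schwarz inequality, the event $S[0,n]\not\subset B_{\lambda R}$ contributes an arbitrarily small multiple of $\kappa(R)$ when $\lambda$ is large. So we can fix $\delta$ and $\lambda\ge1$, depending only on $d$, such that
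\[
\E\big[\Cp(\Gamma);\ S[0,n]\subset B_{\lambda R}\big]\ge c\kappa(R).
\]

Condition on a path $S[0,n]\subset B_{\lambda R}$. The rest of the walk hits $\Gamma$ before leaving $B_{2\lambda R}$ with probability at least $cR^{2-d}\Cp(\Gamma)$. It hits both $\Gamma$ and $\Gamma'$ with probability at most $C(R^{2-d}\Cp(\gamma))^2$, because $z$, $\Gamma$ and $\Gamma'$ are at mutual distance at least $\delta R$. The expectation of the latter bound is $o(R^{2-d}\kappa(R))$, since $d\ge4$. Thus, with probability at least $cR^{2-d}\kappa(R)$, the walk hits $\Gamma$ after time $n$ without having left $B_{2\lambda R}$, and does not hit $\Gamma'$ after time $n$.

On this event, let $y$ be the first point of $\gamma\setminus(z+B_{\delta R})$ visited after time $n$. Then $|y-z|\ge2\delta R$. Until that visit, the loop-erasure consists of an initial piece of $\gamma$ ending in $z+B_{\delta R}$, followed by a new path. If $y$ is still on this initial piece, the visit erases a cycle containing $y$ and the end of the piece. If it is not, then $y$ was removed earlier with a cycle based in $z+B_{\delta R}$. In both cases a cycle in $B_{2\lambda R}$ of diameter at least $\delta R$ has been erased.

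Now sum over all starting points $x\in B_R$. Let $\sum'$ run over cycles in $B_{3\lambda R}$ of diameter at least $\delta R$. By \eqref{e:erase} and the bound $\sum_{x\in B_R}g(x,y)\le CR^2$,
\[
cR^2\kappa(R)\le{\sum}'F(\cC)\sum_{x\in B_R}\P^x(S\text{ hits }\cC)\le CR^2\,{\sum}'F(\cC)\,\Cp(\cC).
\]
By \eqref{e:A} and translation invariance, the last sum is at most $CR^d$ times the sum of $\P(A(\cC,o))$ over cycles $\cC\ni o$ of diameter at least $\delta R$. Take $R=\lceil2N/\delta\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $\Lambda=B_N$. By \eqref{e:mean}, twice the difference of the means equals
\begin{equation}\label{e:deficit}
\sum_{\cC\ni o}\big[\P(A(\cC,o))-\P_\Lambda(A(\cC,o))\big].
\end{equation}
Let $r=\eps N$, where $\eps>0$ is small. We split the cycles into three classes.

\medbreak
\emph{Cycles not contained in $B_N$.} Here $\P_\Lambda(A(\cC,o))=0$. By Lemma \ref{lem:many} these cycles contribute at least $c_1q(N)$, with $c_1>0$ independent of $\eps$.

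\medbreak
\emph{Cycles contained in $B_{4r}$.} Group them according to the smallest dyadic ball $B_\ell$ containing them. By \eqref{e:comp1} and Lemma \ref{lem:cycle}, their contribution has absolute value at most
\[
C\sum_{\ell\le8r\text{ dyadic}}q(\ell)(\ell/N)^{d-1}\le CN^{1-d}\kappa(r)/r\le C\eps\,q(N)
\]
for large $N$. Fix $\eps$ so that this is at most $c_1q(N)/3$.

\medbreak
\emph{The remaining cycles.} By \eqref{e:A},
\[
\P_\Lambda(A(\cC,o))-\P(A(\cC,o))\le F(\cC)\big(e^\Lambda_\cC(o)-e_\cC(o)\big).
\]
The last factor is $2d$ times the probability that the walk from $o$ leaves $B_N$ before returning to $\cC$, and then does return. Suppose it returns at $y$. Between leaving $B_r$ and leaving $B_N$, endpoints included, it visits a point $x$ with $|x-y|\ge N/4$. For such $x$, reversibility gives $H_\cC(x,y)\le CN^{2-d}e^{(N/8)}_\cC(y)$.

Partition $B_N$ into a bounded number of sets of diameter at most $N/32$. For $y\in\cC$ in such a set $W$, we have $e^{(N/8)}_\cC(y)\le Ce_{\cC\cap W}(y)$. Hence $\sum_ye^{(N/8)}_\cC(y)\le C\,\Cp(\cC)$, and
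\[
e^\Lambda_\cC(o)-e_\cC(o)\le CN^{2-d}\,e^{(r)}_\cC(o)\,\Cp(\cC).
\]
Repeat the derivation of \eqref{e:transport} with the weight $F(\cC)\Cp(\cC)$. The translated cycles lie in $B_{2N}$, and an erased cycle lies in the range of the walk. So the contribution of this class to \eqref{e:deficit} is at least
\[
-CN^{2-d}r^{-2}\,\E[\cN_rY_{2N}]\ge-C\eps^{-2}q(N)\,(\E\,\cN_r^2)^{1/2},
\]
where we used Lemma \ref{lem:cap}. By Lemma \ref{lem:N}, $\E\,\cN_r\to0$ as $N\to\infty$, since $d\ge4$. As $\cN_r\le J$ has a uniformly geometric tail, also $\E\,\cN_r^2\to0$.

\medbreak
Adding the three contributions, \eqref{e:deficit} is at least $c_1q(N)/3$ for large $N$.
\end{proof}

\end{document}
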